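# The Minimax Regret of Contextual Decision Making, With and Without Randomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner acts for $T$ rounds on the advice of $N$ experts, one of whom always announces the correct model. General upper bounds on her regret combine a decision-estimation coefficient with an estimation term $\log N$ that is missing from the corresponding lower bounds. We determine the minimax regret for every model class with $K<\infty$ actions, up to universal constants and an additive $O(\log N)$, once $N$ exceeds a fixed polynomial in $T$ and $\log K$. The coefficient must be formed with the Kullback–Leibler divergence for randomized learners, and with that divergence capped at $1$ for deterministic learners. At confidence $1-1/N$ it must be formed with the Hellinger distance for both. For contextual bandits with adversarial contexts we obtain a deterministic mean-plus-variance rule with regret $2\sqrt{KT\log(N/\delta)}$. For a fixed class of experts, giving up randomization turns a rate $T^\alpha$ into $T^{1/(2-\alpha)}$ at worst, and this exponent is sharp.

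## 1 Introduction and Overview

Bandits, partial monitoring and episodic reinforcement learning can all be treated with a single inequality. If one of $N$ known hypotheses correctly describes the effect of each action, then the Estimation-to-Decisions method of Foster et al. (2021) has regret of order

$$\inf_{\gamma}\{T\cdot \mathrm{dec}_\gamma+\gamma\log N\}. \tag{1}$$

Here $\mathrm{dec}_\gamma$ is the *decision-estimation coefficient* (DEC), the value of a one-round game. The bound survives if the hypotheses make their predictions from adversarially chosen contexts (ibid., Section 8).

Two questions remain. The first is whether (1) is the right answer. The DEC lower bounds do not contain the factor $\log N$ (Foster et al., 2021, 2023). Chen et al. (2024) single this out as a main open question of the theory, and narrow the gap to a polynomial one for convex classes. The second question is whether the learner has to randomize, as Estimation-to-Decisions does. Even for apple tasting, a noiseless problem with two actions, this was settled only recently (Chase and Mehalel, 2024).

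We answer both questions for the contextual problem. The actions, losses and feedback are arbitrary, and the worst case is taken over classes of $N$ hypotheses. We do not close the $\log N$ gap for each individual class.

**The Regret-Tilted Posterior.** The learner does not know her regret, but she knows what it would be if a given hypothesis were true. Our deterministic rules multiply the weight of each hypothesis by an exponential of this hypothetical regret. A hypothesis that is being served badly thus gains weight until the learner either serves it or tests it.

**Formal Definitions.** Let $\mathcal A$ be a set of $K\ge2$ actions. A *model* $M$ assigns to each action $a$ a loss $g_M(a)\in[0,1]$ and a distribution $P_{M,a}$ for the observation. Typically $g_M(a)$ is the gap in mean reward between $a$ and the best action. We fix a class $\mathcal M$ of models. We assume that all $P_{M,a}$ have densities $p_{M,a}$ relative to a common measure, and that losses, densities and strategies are measurable.

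There are experts $\theta\in\{1,\dots,N\}$, of whom an unknown one, $\theta^*$, is correct. In round $t$:

1. an adversary shows a *context* $x_t=(M_{t,1},\dots,M_{t,N})\in\mathcal M^N$;
2. the learner chooses $A_t\in\mathcal A$;
3. she observes $Y_t\sim P_{M_{t,\theta^*},A_t}$.

The adversary knows $\theta^*$, the past and the learner's strategy, but not her private random seed. Any class of $N$ functions from some context space into $\mathcal M$ fits this protocol. We put

$$R_t(\theta)=\sum_{s\le t}g_{M_{s,\theta}}(A_s),$$

and call $R_t=R_t(\theta^*)$ the *regret*. Let $V^{\rm ran}$ and $V^{\rm det}$ be the minimax values of $\mathbf E[R_T]$ over randomized and deterministic learners. Let $V_*^{\rm ran}$ and $V_*^{\rm det}$ be the infimum of all $r$ for which such a learner can guarantee $\Pr(R_T>r)\le1/N$.

We use three divergences: the Kullback–Leibler divergence $\mathrm{KL}$, its capped version $\overline{\mathrm{KL}}=\min\{\mathrm{KL},1\}$, and the squared Hellinger distance $\mathrm H(P,Q)=1-\int\sqrt{pq}$. For a divergence $D$ and a finitely supported prior $\mu$ on $\mathcal M$, write $g_\mu(a)=\mathbf E_{M\sim\mu}[g_M(a)]$ and

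$$I_D(\mu,a)=\min_Q\mathbf E_{M\sim\mu}[D(P_{M,a},Q)].$$

These minima are explicit. $I_{\rm KL}$ is the mutual information between model and observation, and

$$I_{\overline{\rm KL}}(\mu,a)=\min_{G\subseteq\mathcal M}\{\mu(G^c)+\mu(G)\,I_{\rm KL}(\mu(\cdot\mid G),a)\},\qquad I_{\rm H}(\mu,a)=1-\big\|\mathbf E_\mu\sqrt{p_{M,a}}\big\|_2. \tag{2}$$

The first identity follows by exchanging two minima and the second from Cauchy–Schwarz. The DEC, in its dual form, and the resulting bound are

$$d_D(\gamma)=\sup_\mu\min_{a}\{g_\mu(a)-\gamma I_D(\mu,a)\},\qquad \Phi_D=\inf_{\gamma\ge1}\{T\,d_D(\gamma)+\gamma\log N\}.$$

Point masses show that $d_D\ge0$. Since $\mathrm H\le\overline{\mathrm{KL}}\le\mathrm{KL}$, we have $\Phi_{\rm KL}\le\Phi_{\overline{\rm KL}}\le\Phi_{\rm H}$.

**Theorem 1 [Three Criteria, Three Divergences].** *Let $\mathcal M$ be arbitrary and $N\ge(1000\,T\sqrt{\log K})^3$. Each of the pairs*

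$$(V,\Phi)=(V^{\rm ran},\Phi_{\rm KL}),\quad (V^{\rm det},\Phi_{\overline{\rm KL}}),\quad (V_*^{\rm ran},\Phi_{\rm H}),\quad (V_*^{\rm det},\Phi_{\rm H})$$

*satisfies*

$$2^{-14}\,(\Phi-128\log N)\ \le\ V\ \le\ 5\,\Phi .$$

*The upper bounds hold for all $N\ge2$. Except for $V^{\rm det}$, the lower bounds hold already for i.i.d. contexts from a known distribution.*

The upper bounds for randomized learners are essentially those of Foster et al. (2021). The general lower bounds and the deterministic upper bounds are, to our knowledge, new.

**Contents of this Paper.** Section 2 proves the upper bounds and Section 3 the lower bounds. Section 4 determines what determinism can cost when the class of experts is fixed, with proofs in the Supplementary Material. Section 5 discusses related work and limitations. We begin with three examples.

### 1.1 Examples

**Example 1 [Contextual Bandits].** Each expert announces mean rewards $f_{t,\theta}(a)$, and the learner observes a reward $Y_t\in[0,1]$ with mean $f_{t,\theta^*}(A_t)$. The loss is $\max_bf(b)-f(a)$. Let $m_t(a)$ and $v_t(a)$ be the mean and variance of $f_{t,\theta}(a)$ under the weights

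$$\mu_t(\theta)\propto(1+1/\gamma)^{R_{t-1}(\theta)}\exp\Big(-\sum_{s<t}(Y_s-f_{s,\theta}(A_s))^2\Big).$$

Take $\gamma^2=2KT/(3\log(N/\delta))$ and play

$$A_t\in\arg\max_a\{m_t(a)+\tfrac38\gamma\,v_t(a)\}. \tag{3}$$

This rule is deterministic and takes $O(NK)$ operations per round. We show in Section 2 that, against every adversary, with probability at least $1-\delta$,

$$R_T\le2\sqrt{KT\log(N/\delta)}. \tag{4}$$

**Example 2 [Bounded Divergences].** Suppose that $\mathrm{KL}(P_{M,a},P_{M',a})\le b$ for all $M,M',a$, where $b\ge1$. Take the minimizing $G$ in (2), and let $Q$ be the mixture under $\mu(\cdot\mid G)$, or under $\mu$ if $\mu(G)=0$. Convexity of $\mathrm{KL}$ gives $I_{\rm KL}\le bI_{\overline{\rm KL}}$, and hence $\Phi_{\overline{\rm KL}}\le b\,\Phi_{\rm KL}$. For unit-variance Gaussian rewards with means in $[0,1]$ we may take $b=1$. The randomized and deterministic formulas then coincide, whatever structure is imposed on the means.

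**Example 3 [Guessing a Label].** The models are labels $j\in\mathcal A$. The loss is $\mathbf 1\{a\ne j\}$, and it is observed. If $\mu(a)=m$, then $g_\mu(a)=1-m$, $I_{\rm KL}$ is the binary entropy of $m$, and $m(1-m)\le I_{\rm H}\le I_{\overline{\rm KL}}\le m$.

Guessing the most probable label gives $d_{\rm H}(K)=0$ and $d_{\rm KL}((K-1)/\log K)=0$. The uniform prior gives $d_{\overline{\rm KL}}(K/4)\ge1/4$ and $d_{\rm KL}(K/(4\log eK))\ge1/4$. For $T\ge K\log N$ it follows that

$$\Phi_{\rm KL}\asymp\frac{K\log N}{\log K},\qquad\Phi_{\overline{\rm KL}}\asymp\Phi_{\rm H}\asymp K\log N .$$

So the cap matters. It accounts for the known factor $\log K$ between deterministic and randomized mistake bounds (Long, 2020; Filmus et al., 2024).

## 2 Acting Without Randomization

Suppose that after round $t$ the learner computes a *score* $k_{t,\theta}\ge0$ for each expert. For $\eta>0$, define

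$$u_t(\theta)=e^{\eta R_t(\theta)}\prod_{s\le t}k_{s,\theta},\qquad \mu_t(\theta)\propto u_{t-1}(\theta).$$

We regard $\mu_t$ as a prior on the current models $M_{t,\theta}$. Given a measure of information $J$, the learner plays

$$A_t\in\arg\min_a\{g_{\mu_t}(a)-\gamma J(\mu_t,a)\}, \tag{5}$$

breaking ties in a fixed order.

**Proposition 1 [Regret of the Tilted Posterior].** *Let $\gamma>0$ and $\eta=\log(1+1/\gamma)$. Suppose that $k_{t,\theta^*}>0$ almost surely, and that the numbers $c_\theta=\mathbf E[k_{t,\theta}/k_{t,\theta^*}\mid\text{past},x_t]$ satisfy*

$$c_\theta\le1\ \text{ for all }\theta,\qquad\sum_\theta\mu_t(\theta)(1-c_\theta)\ge J(\mu_t,A_t). \tag{6}$$

*Suppose also that the minimum in (5) never exceeds $d\ge0$. Then with probability at least $1-\delta$, for all $t$,*

$$R_t\le\Big(1+\frac1{2\gamma}\Big)\Big(td+\gamma\log\frac N\delta\Big).$$

*The same expression with $\delta=1$ bounds $\mathbf E[R_t]$.*

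**Proof.** Define

$$S_t=\frac{\sum_\theta u_t(\theta)}{N(1+d/\gamma)^t\prod_{s\le t}k_{s,\theta^*}}.$$

By convexity, $e^{\eta g}\le1+g/\gamma$ for $g\in[0,1]$. Together with (6) this gives

$$\sum_\theta\mu_t(\theta)\,c_\theta\, e^{\eta g_{M_{t,\theta}}(A_t)}\le1-J(\mu_t,A_t)+\frac{g_{\mu_t}(A_t)}\gamma\le1+\frac d\gamma .$$

Thus $S_t$ is a nonnegative supermartingale with $S_0=1$. Keeping only the term $\theta^*$ in its numerator yields

$$e^{\eta R_t}\le Ne^{td/\gamma}\,S_t. \tag{7}$$

Take logarithms and use $1/\eta\le\gamma+1/2$. Ville's inequality $\Pr(\sup_tS_t\ge1/\delta)\le\delta$ gives the first claim, and $\mathbf E[\log S_t]\le0$ gives the second. $\square$

Inequality (7) bounds a loss, under each possible truth, by a known constant times an e-variable for that truth. This step is an instance of the e-posterior risk bound of Grünwald (2023, Proposition 1).

**Example 4 [Contextual Bandits, Continued].** Take $k_{t,\theta}=\exp(-(Y_t-f_{t,\theta}(A_t))^2)$ and let $\Delta=f_{t,\theta}(A_t)-f_{t,\theta^*}(A_t)$. Hoeffding's lemma gives $c_\theta\le e^{-\Delta^2/2}\le1-\frac38\Delta^2$. So (6) holds with $J=\frac38v_t(a)$, and (5) becomes (3).

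Put $\lambda=3\gamma/8$. For $v>0$ we have $(z-\lambda v)_+\le z^2/(4\lambda v)$, and arms with zero variance contribute nothing to the sum below. Hence

$$\mathbf E_{\mu_t}\big[\max_bf_{t,\theta}(b)\big]-\max_b\{m_t(b)+\lambda v_t(b)\}\le\sum_b\mathbf E_{\mu_t}\big[(f_{t,\theta}(b)-m_t(b)-\lambda v_t(b))_+\big]\le\frac K{4\lambda}.$$

We may therefore take $d=2K/(3\gamma)$, which gives

$$R_T\le\big(1+\tfrac1{2\gamma}\big)\sqrt{\tfrac83KT\log(N/\delta)}.$$

If $T>4K\log(N/\delta)$, then $\gamma>3$ and (4) follows. Otherwise (4) follows from $R_T\le T$.

**Proof of the upper bounds in Theorem 1.** Fix $\gamma\ge1$.

*Hellinger distance.* Take $k_{t,\theta}=p_{M_{t,\theta},A_t}(Y_t)^{1/2}$. Then $1-c_\theta=\mathrm H(P_{M_{t,\theta},A_t},P_{M_{t,\theta^*},A_t})$, so (6) holds with $J=I_{\rm H}$. Proposition 1 with $\delta=1/N$ gives $V_*^{\rm ran}\le V_*^{\rm det}\le3\Phi_{\rm H}$.

For the other two cases, let $Q_{t,a}$ be the ordinary Bayes predictive distribution for action $a$ in round $t$, under the uniform prior on experts. The product of the predictive densities is at least $1/N$ times the likelihood of $\theta^*$. Therefore

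$$\mathbf E\sum_{t\le T}\mathrm{KL}(P_{M_{t,\theta^*},A_t},Q_{t,A_t})\le\log N. \tag{8}$$

*Capped divergence.* Put $z_{t,\theta}=\overline{\mathrm{KL}}(P_{M_{t,\theta},A_t},Q_{t,A_t})$. Use (5) with $J=I_{\overline{\rm KL}}$, $k_{t,\theta}=e^{-z_{t,\theta}}$ and $\eta=\log(1+1/(2\gamma))$. For $g,z\in[0,1]$ we have $e^{\eta g-z}\le1+g/(2\gamma)-z/2$. So $\sum_\theta u_t(\theta)$ grows by a factor of at most $1+d_{\overline{\rm KL}}(\gamma)/(2\gamma)$ per round, and

$$\eta R_T\le\log N+\frac{T\,d_{\overline{\rm KL}}(\gamma)}{2\gamma}+\sum_{t\le T}z_{t,\theta^*}.$$

By (8), $\mathbf E[R_T]\le\frac54(T\,d_{\overline{\rm KL}}(\gamma)+4\gamma\log N)$. Hence $V^{\rm det}\le5\Phi_{\overline{\rm KL}}$.

*KL divergence.* We recall the Estimation-to-Decisions argument. Consider the finite game between actions and experts of positive posterior probability, with payoff $g_{M_{t,\theta}}(a)-\gamma\,\mathrm{KL}(P_{M_{t,\theta},a},Q_{t,a})$. By the minimax theorem its value is at most $d_{\rm KL}(\gamma)$. Draw $A_t$ from an optimal mixed strategy, sum over $t$ and apply (8). This gives $V^{\rm ran}\le\Phi_{\rm KL}$. $\square$

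## 3 The Estimation Term Is Necessary

The adversary gives each expert a fresh draw from a nearly least favourable prior. An action carries at most $\log K$ nats about these $N$ draws, so it is almost independent of the draw of a typical expert. The learner therefore faces the same one-round game again and again, until she has gathered information of order $\log N$. The three criteria differ in what can be tilted against her:

- For a randomized learner judged in expectation, nothing is tilted.
- For a deterministic learner, the adversary foresees the action and avoids true models that it would expose.
- At confidence $1-1/N$, the observations themselves may be unlucky.

**Proof of the lower bounds in Theorem 1.** Fix a divergence $D$ and a learner, deterministic if $D=\overline{\mathrm{KL}}$. We may assume that $\Phi=\Phi_D\ge128\log N$. The hypothesis on $N$ gives $\log N\ge20$. Put

$$\gamma=\frac{\Phi}{2\log N}\ge64,\qquad B=\frac\Phi{256}=\frac{\gamma\log N}{128}\ge10 .$$

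By the definition of $\Phi$, we have $T\,d_D(\gamma)\ge\Phi/2>B$. So there is a finitely supported $\mu$ such that, with $i_a=I_D(\mu,a)$,

$$g_\mu(a)\ge B/T+\gamma\, i_a\qquad\text{for all }a. \tag{9}$$

In particular $i_a\le g_\mu(a)/\gamma\le1/64$. Let $Q_a$, with density $q_a$, attain the minimum that defines $i_a$.

*Step 1: a tilt for one round.* Let $G_a=\{M:\mathrm{KL}(P_{M,a},Q_a)\le1\}$. For $D=\mathrm{KL}$, $\overline{\mathrm{KL}}$ and $\mathrm H$ respectively, let $\phi_a(M,y)$ be

$$\frac{p_{M,a}(y)}{q_a(y)},\qquad\frac{\mathbf 1\{M\in G_a\}}{\mu(G_a)}\,\frac{p_{M,a}(y)}{q_a(y)},\qquad\frac1{1-i_a}\sqrt{\frac{p_{M,a}(y)}{q_a(y)}}.$$

Each is a probability density relative to $\mu\otimes Q_a$. We claim that under this density

$$\mathbf E[g_M(a)]\ge g_\mu(a)/2,\qquad\mathbf E[\log\phi_a]\le4i_a. \tag{10}$$

The marginal density of $M$ relative to $\mu$ is at least $1-z_M$, where $z_M$ is respectively $0$, $\mathbf 1\{M\notin G_a\}$ and $\mathrm H(P_{M,a},Q_a)$. In each case $\mathbf E_\mu[z_M]\le i_a$. So the mean loss is at least $g_\mu(a)-i_a$, which gives the first inequality.

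The second expectation equals $i_a$ in the first case. In the second case it equals

$$-\log\mu(G_a)+\frac{\mathbf E_\mu[\mathrm{KL}(P_{M,a},Q_a)\mathbf 1_{G_a}]}{\mu(G_a)}\le2i_a .$$

In the third case Jensen's inequality bounds it by $\log\mathbf E_{\mu\otimes Q_a}[\phi_a^2]\le-2\log(1-i_a)\le4i_a$.

*Step 2: decoupling.* Define a reference law $\mathbb Q$ under which $\theta^*$ is uniform, the $M_{t,\theta}$ are i.i.d. with law $\mu$, and $Y_t\sim Q_{A_t}$. Let $\mathcal H_t$ consist of the learner's seed and all contexts, actions and observations up to round $t$. Under $\mathbb Q$, the index $\theta^*$ is independent of $\mathcal H_T$.

The coordinates of $x_t$ are independent given $\mathcal H_{t-1}$. Their conditional mutual informations with the action therefore satisfy

$$\sum_\theta I(M_{t,\theta};A_t\mid\mathcal H_{t-1})\le I(x_t;A_t\mid\mathcal H_{t-1})\le\log K .$$

Write $M_t=M_{t,\theta^*}$. The conditional law of $M_t$ given $(\theta^*,\mathcal H_{t-1},A_t)$ thus has expected KL divergence at most $(\log K)/N$ from $\mu$. By Pinsker's and Jensen's inequalities, its expected total variation distance from $\mu$ is at most

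$$\varepsilon=\sqrt{(\log K)/(2N)}.$$

Couple this conditional law maximally with $\mu$, using fresh randomness. We obtain $M_t'$ with $\mathbb Q(M_t'\ne M_t)\le\varepsilon$. Let $\mathcal F_t$ be generated by $\theta^*$, $\mathcal H_t$ and $M'_1,\dots,M'_t$. Given $(\mathcal F_{t-1},A_t)$, the pair $(M_t',Y_t)$ has law $\mu\otimes Q_{A_t}$.

*Step 3: large regret at a small cost in information.* Let $\tau$ be the first $t$ with $\sum_{s\le t}g_\mu(A_s)\ge B$. By (9), $\tau\le T$ and

$$4\sum_{t\le\tau}i_{A_t}\le\frac{4(B+1)}\gamma\le\frac{\log N}{24}. \tag{11}$$

Put

$$\Lambda'=\prod_{t\le\tau}\phi_{A_t}(M'_t,Y_t),\qquad R'=\sum_{t\le\tau}g_{M_t'}(A_t).$$

By Step 2, $\Lambda'$ is a stopped martingale with mean one. It defines a probability $d\widetilde{\mathbb Q}=\Lambda'\,d\mathbb Q$, under which (10) holds conditionally in each round $t\le\tau$.

Since $e^{-g}\le1-0.6g$ on $[0,1]$, the conditional $\widetilde{\mathbb Q}$-mean of $\exp(-g_{M'_t}(A_t))$ is at most $\exp(-0.3g_\mu(A_t))$. So $\exp(0.3B-R')$ has mean at most one, and

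$$\widetilde{\mathbb Q}(R'\le B/8)\le e^{-0.175B}\le1/4 .$$

By (10) and (11), the $\widetilde{\mathbb Q}$-mean of $\log\Lambda'$ is at most $(\log N)/24$. Its negative part has mean at most $1$, because $x\log(1/x)\le1$. With $w=e^4N^{1/6}$, Markov's inequality for the positive part gives $\widetilde{\mathbb Q}(\Lambda'>w)\le1/4$. Combining the two estimates,

$$\mathbf E_{\mathbb Q}\big[\Lambda'\,\mathbf 1\{R'>B/8,\ \Lambda'\le w\}\big]\ge1/2. \tag{12}$$

*Step 4: removing the coupling.* If $D=\overline{\mathrm{KL}}$, set

$$\pi_t=\mathbf E_{\mathbb Q}\Big[\frac{\mathbf 1\{M_t\in G_{A_t}\}}{\mu(G_{A_t})}\,\Big|\,\mathcal F_{t-1}\Big].$$

This is a function of $\theta^*$ and $\mathcal H_{t-1}$. The variable inside the expectation lies in $[0,2]$, and replacing $M_t$ by $M'_t$ makes its conditional mean $1$. Hence $\mathbf E_{\mathbb Q}|\pi_t-1|\le2\varepsilon$. For the other two divergences set $\pi_t=1$.

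Outside an event of $\mathbb Q$-probability at most $5T\varepsilon$, we have $M_t=M'_t$ for all $t\le T$ and $\sum_{t\le T}|\pi_t-1|\le1/2$. The hypothesis on $N$ gives $5T\varepsilon w\le1/4$. Define

$$\Lambda=\prod_{t\le\tau}\phi_{A_t}(M_t,Y_t),\qquad E=\Big\{R_\tau>B/8,\ \prod_{t\le\tau}\pi_t\le2\Big\}.$$

The integrand in (12) is at most $w$, so

$$\mathbf E_{\mathbb Q}[\Lambda\,\mathbf 1_E]\ge1/4. \tag{13}$$

*Step 5: the three adversaries.* Let $\mathbb P$ be the law of the actual game, with $\theta^*$ uniform.

For $D=\mathrm{KL}$, use i.i.d. contexts with law $\mu^N$. On the first $\tau$ rounds $d\mathbb P/d\mathbb Q=\Lambda$, so $\mathbb P(E)\ge1/4$.

For $D=\overline{\mathrm{KL}}$, the action is a known function of the past and the context. The adversary can therefore draw $x_t$ with density $\mathbf 1\{M_t\in G_{A_t}\}/(\mu(G_{A_t})\pi_t)$ relative to $\mu^N$. If $\pi_t=0$ he plays arbitrarily; on paths where this happens by time $\tau$, $\Lambda$ vanishes $\mathbb Q$-almost surely. On the remaining paths the density of the first $\tau$ rounds is $\Lambda/\prod_{t\le\tau}\pi_t$. So $\mathbb P(E)\ge1/8$.

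In both cases some value of $\theta^*$ has $\mathbf E[R_T]\ge B/64=2^{-14}\Phi$.

For $D=\mathrm H$, use i.i.d. contexts again. On the first $\tau$ rounds, the absolutely continuous part of $\mathbb P$ has density $\Lambda^2\prod_{t\le\tau}(1-i_{A_t})^2$. By (11) this is at least $N^{-1/24}\Lambda^2$. Cauchy–Schwarz and (13) give

$$\mathbb P(E)\ge N^{-1/24}/16>1/N.$$

Hence $V_*^{\rm det}\ge V_*^{\rm ran}\ge B/8=2^{-11}\Phi$. $\square$

## 4 Fixed Classes and the Price of Determinism

Now restrict the adversary to a known set $\mathcal X\subseteq\mathcal M^N$ of contexts. A single context gives the ordinary, non-contextual problem. Randomized learners may exploit the structure of $\mathcal X$, and we ask how closely deterministic ones can follow.

Say that the problem has *randomized rate* $\kappa n^\alpha$ if, for each $x\in\mathcal X$ and $n\le T$, some randomized learner has expected regret at most $\kappa n^\alpha$ under every $\theta^*$ when $x$ is repeated $n$ times. Say that *rewards are observed* if $g_M(a)=\max_bf_M(b)-f_M(a)$, where $f_M(a)$ is the $P_{M,a}$-mean of a fixed $[0,1]$-valued function of the observation.

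**Theorem 2 [Derandomizing a Fixed Class].** *Let $\kappa\ge1$, $0\le\alpha<1$ and $1\le\log N\le T$. Suppose the problem has randomized rate $\kappa n^\alpha$. For a suitable $\gamma$, the deterministic Hellinger rule of Section 2 satisfies the following bounds against every adversary on $\mathcal X$, both in expectation and with probability at least $1-1/N$. Here $C$ is universal.*

*(i) The regret is at most $C(\kappa T)^{1/(2-\alpha)}(\log N)^{(1-\alpha)/(2-\alpha)}$.*

*(ii) If rewards are observed and $\alpha\ge1/2$, it is at most $C\kappa T^\alpha(\log N)^{1-\alpha}\log(2T)$.*

*Conversely:*

*(iii) For each $\alpha\in[0,1)$ and all large $T$, there is a noiseless problem with one context, $N\le T^5$ and randomized rate $2n^\alpha$, on which every deterministic learner has worst-case regret at least $T^{1/(2-\alpha)}/16$.*

Thus, up to logarithms, a rate $\sqrt T$ survives derandomization whenever rewards are observed. With hidden losses it can become $T^{2/3}$, but no worse.

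## 5 Additional Background and Discussion

**Lower Bounds.** Foster et al. (2021, 2023) and Chen et al. (2024) bound the regret of a fixed class from below. Their bounds apply to each individual class but leave a gap involving the complexity of estimation. Theorem 1 takes the worst class of size $N$ and removes that gap for every $\mathcal M$. Lower bounds of this kind have been proved for particular feedback structures, including contextual bandits (Agarwal et al., 2012), label guessing (Long, 2020; Filmus et al., 2024) and apple tasting (Chase and Mehalel, 2024). Our proof combines the classical tools of random coding and change of measure.

**Deterministic Rules.** The rate in (4) was obtained for adversarial contexts by the randomized algorithm of Foster and Rakhlin (2020). Guarantees for upper confidence bound rules depend on the eluder dimension (Russo and Van Roy, 2013), which can be of order $N$. Xu and Zeevi (2020) give a deterministic rule that avoids this dependence. It assumes i.i.d. contexts and loses logarithmic factors in $T$, but unlike ours it needs only a regression oracle.

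The closest precursor of (5) is the apple tasting rule of Chase and Mehalel (2024), which weights each surviving expert exponentially in the mistakes it would imply. Solving a game by playing best responses against exponential weights is due to Freund and Schapire (1999). Trading posterior loss against information is the principle of Russo and Van Roy (2018). Zhang (2022) tilts a posterior by an optimistic term and then samples from it. The Hellinger calculation for tempered likelihoods is standard (Zhang, 2006).

**Conclusion and Future Work.** With the appropriate divergence, (1) is the minimax regret of contextual decision making. Some lower bound on $N$ is needed for this. In noiseless apple tasting, accepting whenever a surviving expert recommends it costs at most $N$ mistakes, whereas $\Phi$ is unbounded in $T$. We have not optimized the power of $T$ in our condition, and Theorem 1 does not resolve regrets below order $\log N$. Our rules also keep one weight per expert. We do not know for which large classes they can be implemented efficiently.

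## Supplementary Material

Section A proves the upper bounds of Theorem 2, and Section B constructs the example in part (iii).

### A From Randomized Rates to Bounds on the DEC

We need subadditivity of the Hellinger distance (Jayram, 2009; Foster et al., 2024). We include a proof of the form we use.

**Lemma 1.** *Run a learner until a bounded stopping time $\tau$, with observations drawn either from $(P_a)$ or from $(Q_a)$. Let $\mathbb P$ and $\mathbb Q$ be the two laws of the seed and transcript. Put $h_t=\mathrm H(P_{A_t},Q_{A_t})$ and $s=\mathbf E_{\mathbb Q}\sum_{t\le\tau}h_t$. Then $\mathrm H(\mathbb P,\mathbb Q)\le12s$.*

**Proof.** All expectations are under $\mathbb Q$. Keep round $t\le\tau$ if $h_1+\dots+h_t\le1/4$. This is decided before $Y_t$ is seen. Over the kept rounds, let

$$Z=\sum h_t\le1/4,\qquad\rho=\prod\sqrt{p_{A_t}(Y_t)/q_{A_t}(Y_t)}.$$

Put $x=1-\mathbf E\rho$. Since $\mathbf E\rho^2\le1$, we have $\mathbf E(\rho-1)^2\le2x$.

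The stopped martingale $\rho/\prod(1-h_t)$ has mean one, and $1/\prod(1-h_t)\le1+4Z/3$. Using $\mathbf EZ^2\le s/4$ and Cauchy–Schwarz,

$$x\le\tfrac43\mathbf E[\rho Z]\le\tfrac43\big(s+\sqrt{sx/2}\big)\le2s+x/3 .$$

So $x\le3s$.

The event $F$ that some round is not kept has probability at most $4s$. Hence $\mathbf E[\rho\mathbf 1_F]\le4s+\sqrt{4s\cdot6s}\le9s$. Finally, $1-\mathrm H(\mathbb P,\mathbb Q)\ge\mathbf E[\rho\mathbf 1_{F^c}]\ge1-12s$. $\square$

By Proposition 1, it suffices to bound

$$d(\gamma)=\min_a\{g_\mu(a)-\gamma I_{\rm H}(\mu,a)\}$$

uniformly over priors $\mu$ on the models of one context $x\in\mathcal X$. Fix $x$ and $\mu$, and index the models by $\theta$. Let $Q_a=\mathbf E_\mu P_{\theta,a}$ and $h_\theta(a)=\mathrm H(P_{\theta,a},Q_a)$. Since $\sqrt{q_a}\ge\mathbf E_\mu\sqrt{p_{\theta,a}}$, formula (2) gives

$$\mathbf E_\mu[h_\theta(a)]\le1-\big\|\mathbf E_\mu\sqrt{p_{\theta,a}}\big\|_2^2\le2I_{\rm H}(\mu,a). \tag{14}$$

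For a measure $\nu$ on $\mathcal A$ we write $\nu(f)=\sum_a\nu(a)f(a)$.

**Proof of Theorem 2(i).** Run the randomized learner for horizon $n$ on observations from $(Q_a)$. Let $\nu(a)$ be the expected number of times it plays $a$. Apply the inequality $q\le2p+2(\sqrt p-\sqrt q)^2$ to the transcript densities. Since $0\le R_n(\theta)\le n$, Lemma 1 gives

$$\nu(g_\theta)\le2\kappa n^\alpha+48n\,\nu(h_\theta).$$

Average over $\mu$, use (14) and divide by $n$. This gives $d(96n)\le2\kappa n^{\alpha-1}$, so the regret is at most $C(\kappa Tn^{\alpha-1}+n\log N)$.

Take $n=\lfloor(\kappa T/\log N)^{1/(2-\alpha)}\rfloor\ge1$. If this exceeds $T$, the claimed bound exceeds $T$ and is trivial. $\square$

**Proof of Theorem 2(ii).** We mix over dyadic scales, as Foster et al. (2023) do when comparing variants of the DEC. Put $\psi(n)=\kappa n^\alpha\ge\sqrt n$ and

$$\bar f=\mathbf E_\mu f_\theta,\qquad\bar g=\max\bar f-\bar f,\qquad b_\theta=\max f_\theta-\max\bar f .$$

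Then $g_\theta=b_\theta+\bar g+\bar f-f_\theta$, and so $g_\mu=\mathbf E_\mu[b_\theta]+\bar g$. Total variation distance is at most $\sqrt{2\mathrm H}$, so $|\bar f-f_\theta|\le\sqrt{2h_\theta}$.

For $n=2^j\le T$, run the learner for horizon $n$. Stop it at the first time $\tau$ with $\sum_{t\le\tau}\bar g(A_t)\ge4\psi(n)$, or at $\tau=n$ if there is none. Let $\nu_j$ be the expected action counts under $(Q_a)$. Its mass is at most $n$, and $\nu_j(\bar g)\le5\psi(n)$. With $\epsilon_j=4\psi(2^j)/2^j$, we claim that

$$b_\theta>\epsilon_j\quad\Longrightarrow\quad\nu_j(h_\theta)\ge1/100. \tag{15}$$

Indeed, if $b_\theta>\epsilon_j$, then on every path

$$R_\tau(\theta)\ge4\psi(n)-\Big(2n\sum_{t\le\tau}h_\theta(A_t)\Big)^{1/2}.$$

On the event $\sum_{t\le\tau}h_\theta(A_t)\le1/2$ this is at least $3\psi(n)$. So the event has probability at most $1/3$ under $\theta$. Under $(Q_a)$ it has probability at least $1-2s$, where $s=\nu_j(h_\theta)$. Lemma 1 gives $2/3-2s\le\sqrt{24s}$, which proves (15).

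Now let $n=2^J$ be the largest power of two not exceeding $T/\log N$. Put

$$\gamma=3200\,\psi(n),\qquad\nu=\frac{200}\gamma\sum_{j=1}^J\epsilon_j\nu_j .$$

Since $\sum_{j\le J}\psi(2^j)\le4\psi(n)$, the mass of $\nu$ is at most one. Place the remaining mass on a maximizer of $\bar f$. As $\psi(2^j)^2/2^j$ is nondecreasing in $j$, we have $\nu(\bar g)\le\frac54J\psi(n)/n$.

Suppose that $b_\theta>\epsilon_J$. Since $b_\theta\le1<\epsilon_0$, there is a $j\in\{1,\dots,J\}$ with $\epsilon_j<b_\theta\le\epsilon_{j-1}\le2\epsilon_j$. Then (15) gives $\gamma\nu(h_\theta)\ge b_\theta$. Thus $b_\theta-\gamma\nu(h_\theta)\le\epsilon_J$ for every $\theta$. Averaging over $\mu$ and using (14),

$$d(2\gamma)\le\big(4+\tfrac54J\big)\psi(n)/n .$$

Proposition 1, applied with parameter $2\gamma$, gives the result. $\square$

### B The Exponent $1/(2-\alpha)$ Is Sharp

**Proof of Theorem 2(iii).** Let $n_0=T^{1/(2-\alpha)}$ and $r=\lfloor n_0^\alpha\rfloor$. Let $m$ be the power of two in $[n_0^{1-\alpha},2n_0^{1-\alpha})$. For large $T$ we have $m\ge4$ and $n_0/2\le mr\le T$.

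Let $U$ be a vector space over the field $\mathbb F_m$ with $T\le|U|<mT$. A model is a triple $(\chi,\ell,j)$, where $\chi:U\to\mathbb F_m$ is affine and not identically zero, $\ell\in\{1,\dots,r\}$ and $j\in U$. The single context lists all models, so $N\le mr|U|^2\le T^5$. There are two kinds of action.

- A *test* $(u,l)\in U\times\{1,\dots,r\}$ has loss $1$ and returns $\mathbf 1\{\chi(u)=0,\ l=\ell\}$.
- A *guess* $(u,b)\in U\times\{0,1\}$ returns $0$. Its loss is $0$ if $u\ne j$ and $b=\mathbf 1\{\chi(u)=0\}$, and $1$ otherwise.

*Randomized learners.* Draw $u$ uniformly. Guessing $(u,0)$ in all $n$ rounds costs at most $n/m+n/|U|$ in expectation. Making all $r$ tests at $u$ and then guessing accordingly costs at most $r+n/|U|$. Since $\min\{n/m,r\}\le n^\alpha$ and $n\le|U|$, the problem has randomized rate $2n^\alpha$.

*Deterministic learners.* Run the learner for $T$ rounds with all observations equal to $0$. Consider its first $mr/2$ tests, or all its tests if there are fewer. Some index $\ell$ occurs in at most $m/2$ of them. Choose $W\subset U$ of size $m/2$ containing all points tested with that index among them. Call $\chi$ *consistent* if it has no zero in $W$. Under $(\chi,\ell,j)$ with $\chi$ consistent, these tests do return $0$.

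If there are $mr/2$ such tests, then the regret under $\chi\equiv1$ is at least $mr/2$. Otherwise the simulated run is the true run for every consistent $\chi$ and every $j$, and it contains at least $T/2$ guesses.

If at least $T/4$ guesses use points of $W$, then some $j\in W$ is used at least $T/(2m)$ times. The regret under this $j$ is at least $T/(2m)$.

In the remaining case, at least $T/4$ guesses use points $u\notin W$. Draw $\chi$ uniformly from all affine functions. Its values are uniform and pairwise independent, so for each such $u$,

$$\Pr(\chi\text{ consistent},\ \chi(u)=0)\ge\frac1{2m},\qquad\Pr(\chi\text{ consistent},\ \chi(u)\ne0)\ge\frac12-\frac1m\ge\frac1{2m}.$$

By averaging, some consistent $\chi$ makes at least $T/(8m)$ guesses wrong. This $\chi$ is not identically zero, so it is admissible.

In all cases some model has regret at least $\min\{mr/2,\ T/(8m)\}\ge n_0/16$. $\square$
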